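\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Maximizers for Strichartz Inequalities with a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=-\frac12\Delta+V$ on $\R^n$, $n\geq3$, where $V$ is real, $|V(x)|\leq C\langle x\rangle^{-\beta}$ with $\beta>n$, and zero is neither an eigenvalue nor a resonance. We prove that every non-endpoint Strichartz inequality for $e^{-itH}$ has a maximizer. The main point is that the best constant is strictly larger than the free one unless $V=0$. No sign or size condition is imposed on $V$, and the unknown shape of the free maximizers plays no role. The gain comes from a global quantity built from the scattering cross-section of $V$.
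\end{abstract}

\maketitle

Let $n\geq3$, and let $V:\R^n\to\R$ be a measurable function such that
\begin{equation}\label{decay}
|V(x)|\leq C\rho(x)^2,\qquad \rho(x):=\langle x\rangle^{-\beta/2},\qquad\beta>n.
\end{equation}
We set $H_0:=-\frac12\Delta$ and $H:=H_0+V$, and $P$ denotes the projection onto the continuous subspace of $H$. Throughout, we assume that \emph{zero is regular}: the equation $\psi+H_0^{-1}V\psi=0$ has no solution $\psi\neq0$ with $\rho\psi\in L^2$. This is automatic when $V\geq0$, as one sees by pairing with $V\psi$. We fix exponents
\begin{equation}\label{adm}
2<p<\infty,\qquad \frac2p+\frac nq=\frac n2,
\end{equation}
and we write $\|\cdot\|_{p,q}$ for the norm of $L^p(\R;L^q(\R^n))$. The Strichartz inequality says that the functional
$$J_V(f):=\frac{\|e^{-itH}Pf\|_{p,q}^p}{\|f\|_2^p},\qquad f\in L^2(\R^n)\setminus\{0\},$$
is bounded. See Strichartz \cite{Str} and Keel--Tao \cite{KT} for $V=0$, and Journ\'e--Soffer--Sogge \cite{JSS} and Rodnianski--Schlag \cite{RS} for potentials. We ask whether the best constant $K(V):=\sup J_V$ is achieved.

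\medskip\noindent For $V=0$, existence was proved by Kunze \cite{Kunze} for $n=1$ and $p=q$, and by Shao \cite{Shao} in all dimensions and for all pairs \eqref{adm}. Foschi \cite{Foschi} and Hundertmark--Zharnitsky \cite{HZ} showed that Gaussians are maximizers when $n\leq2$ and $p=q$; for $n\geq3$ this is a conjecture. Fanelli--Vega--Visciglia \cite{FVV} treated Sobolev--Strichartz inequalities for other translation invariant flows.

When the free equation appears only as a limit problem, compactness requires a strict comparison with the free constant. For the Stein--Tomas inequality, Christ--Shao \cite{CS} obtained such a comparison on $\mathbb S^2$, and Frank--Lieb--Sabin \cite{FLS} obtained it in all dimensions under the Gaussian conjecture. With a potential the free equation is again the limit problem, since the data may escape to infinity. To our knowledge, neither the strict comparison nor the existence of maximizers was known for general decaying potentials. We prove both.

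\begin{theorem}\label{th:main}
Let $n\geq3$, let $V$ satisfy \eqref{decay} with zero regular, and let $(p,q)$ satisfy \eqref{adm}. Then $K(V)$ is achieved. If $V\neq0$, then for any normalized maximizing sequence $(f_j)$ there are times $t_j$ such that a subsequence of $(e^{-it_jH}f_j)$ converges in $L^2(\R^n)$.
\end{theorem}

\noindent Here $V\neq0$ means that $V$ does not vanish almost everywhere. Theorem \ref{th:main} rests on the fact that the free equation is the only one with the smallest constant:

\begin{theorem}\label{th:strict}
Under the same assumptions, $K(V)>K(0)$ whenever $V\neq0$.
\end{theorem}

\noindent The elliptic situation is quite different. If $V\geq0$ and $V\neq0$, the best constant in the Sobolev inequality for $H$ is the Euclidean one, and it is not achieved. By Theorem \ref{th:strict}, even a weak repulsive potential increases the Strichartz constant.

\medskip\noindent The general scheme is the one of Aubin \cite{Aubin} and Schoen \cite{Schoen} for the Yamabe problem. The strict inequality restores compactness, and it is checked on test-functions. Ours are free maximizers placed far from the potential. For $\xi\neq0$, let $e_\xi(x):=e^{ix\cdot\xi}$ and
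$$\psi_\xi:=e_\xi-\left(H-\tfrac12|\xi|^2-i0\right)^{-1}Ve_\xi,\qquad
\Gamma(\xi,\omega):=2\pi|\xi|^{n-2}\big|\widehat{V\psi_\xi}(|\xi|\omega)\big|^2,$$
where $\omega\in\Sp$ and the Fourier transform is unitary. Thus $\Gamma/|\xi|$ is the differential cross-section. By analogy with \cite{Schoen}, we call \emph{mass} of a function $f$ with $\hat f\in L^q$ the quantity
\begin{equation}\label{mass}
m(f):=\int_{\R^n}\!\int_{\Sp}\Gamma(\xi,\omega)|\hat f(\xi)|^2
\left[\frac q2\int_0^1|\hat f(\xi_\theta)|^{q-2}d\theta-|\hat f(\xi)|^{q-2}\right]d\omega\,d\xi,
\end{equation}
where $\xi_\theta:=(1-\theta)\xi+\theta|\xi|\omega$. It belongs to $(-\infty,+\infty]$ by Lemma \ref{lem:optical} below. With $V_y:=V(\cdot-y)$, the test-function estimate is the following.

\begin{theorem}\label{th:exp}
Under the same assumptions, if $\|f\|_2=1$ and $|x|^2f\in L^2$, then
$$\liminf_{L\to\infty}\frac1{\log L}\int_{|y|<L}\big(J_{V_y}(f)-J_0(f)\big)\,dy\geq\frac p2\|\hat f\|_q^{p-q}\big(m(f)+m(\bar f)\big).$$
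\end{theorem}

\noindent The two terms of \eqref{mass} have a simple meaning. The potential removes some intensity from the incident wave. The same amount reappears in the scattered wave, and interference gives it the larger weight $q/2$. This is the effect known in optics as scintillation. At high energy the scattering is almost forward, so that $\xi_\theta$ is close to $\xi$ and the larger weight prevails, whatever the profile $f$. The average over $y$ is needed because little regularity is known for the free maximizers. We do not treat the endpoint $p=2$ or the dimensions $n\leq2$.

\medskip\noindent Section \ref{sec:res} collects the facts from scattering theory that we use. Section \ref{sec:exist} shows that the strict inequality implies compactness. In Section \ref{sec:free} we prove that free maximizers satisfy $|x|^2f\in L^2$. Theorem \ref{th:exp} is proved in Section \ref{sec:test}. In Section \ref{sec:mass} we find a free maximizer with positive mass and deduce Theorems \ref{th:main} and \ref{th:strict}.

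\section{The resolvent and the Strichartz inequality}\label{sec:res}

Scalar products are antilinear in the first variable. We set $U(t):=e^{-itH_0}$, $Q:=1-P$, $R_0(z):=(H_0-z)^{-1}$ and $R(z):=(H-z)^{-1}$. A real argument $\tau$ of a resolvent stands for $\tau+i0$, and $k:=\sqrt{2\tau}$ when $\tau>0$. The Fourier transform in time is $\tilde h(\tau):=(2\pi)^{-1/2}\int e^{it\tau}h(t)\,dt$. Note that $\rho\in L^2\cap L^\infty$.

\medskip\noindent The following facts are classical, see \cite{Agmon,Yafaev}, and they apply to $V=0$ as well. The operator $H$ has finitely many eigenvalues. They are negative and the eigenfunctions decay exponentially, so that $P=\one_{(0,\infty)}(H)$ and $\rho^{-1}Q\rho^{-1}$ is bounded. The function $\rho R(z)P\rho$ is norm continuous on $\{\im z\geq0\}$, and there
\begin{equation}\label{lap}
\|\rho R(z)P\rho\|\leq C\langle z\rangle^{-1/2}.
\end{equation}
By Kato's theory of smooth operators \cite{Kato}, \eqref{lap} implies that
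\begin{equation}\label{kato}
\|\rho\,e^{-itH}\one_{(M,\infty)}(H)f\|_{2,2}\leq C\langle M\rangle^{-1/4}\|f\|_2\qquad\hbox{for all }M\geq0.
\end{equation}
It also implies that $F\mapsto\rho\int_{-\infty}^te^{-i(t-t')H}P\rho F(t')\,dt'$ is bounded on $L^2(\R^{1+n})$. This operator is the multiplier $-i\rho R(\tau)P\rho$.

\medskip\noindent We define $\cI F(t):=-i\int_{-\infty}^tU(t-t')F(t')\,dt'$, so that $\widetilde{\cI F}(\tau)=-R_0(\tau)\tilde F(\tau)$. Since $\rho L^2\subset L^{2n/(n+2)}$, the estimates of \cite{KT} give
\begin{equation}\label{inhom}
\|\cI F\|_{\infty,2}+\|\cI F\|_{p,q}+\|\cI F\|_{2,\frac{2n}{n-2}}\leq C\|\rho^{-1}F\|_{2,2}.
\end{equation}
If $f=Pf$ and $v=e^{-itH}f$, then $U(-t)v(t)$ has a limit $g$ in $L^2$ as $t\to-\infty$, by \eqref{kato} and Duhamel's formula. We get
\begin{equation}\label{duhamel}
v=U(t)g+\cI(Vv),\qquad\|g\|_2=\|f\|_2.
\end{equation}
In particular $K(V)<\infty$.

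\medskip\noindent The kernel of $R_0(\tau)$ is given by a Hankel function. For $0\leq\tau\leq M$ it is bounded by $C_MG(x-x')$, where
\begin{equation}\label{kernel}
G(x):=|x|^{2-n}+|x|^{-\frac{n-1}2}.
\end{equation}
There is a continuous function $c$ with $|c(k)|^2=2\pi k^{n-3}$ such that
\begin{equation}\label{far}
(R_0(\tau)h)(\lambda\omega)=c(k)\lambda^{-\frac{n-1}2}e^{ik\lambda}\big(\hat h(k\omega)+o(1)\big)\qquad\hbox{as }\lambda\to\infty,
\end{equation}
uniformly in $\omega\in\Sp$ and locally uniformly in $k>0$. This holds for every Schwartz function $h$, and uniformly for $h$ bounded in $L^2$ and supported in a fixed ball. Finally, for $h\in\rho L^2$,
\begin{equation}\label{trace}
\pi k^{n-2}\int_{\Sp}|\hat h(k\omega)|^2d\omega=\im\langle h,R_0(\tau)h\rangle\leq C\langle k\rangle^{-1}\|\rho^{-1}h\|_2^2.
\end{equation}

\medskip\noindent The identity in the next lemma is the optical theorem.

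\begin{lemma}\label{lem:optical}
The map $\xi\mapsto\rho^{-1}V\psi_\xi\in L^2$ is bounded and continuous on $\R^n\setminus\{0\}$, and
\begin{equation}\label{born}
\|\rho^{-1}V(\psi_\xi-e_\xi)\|_2\leq C\langle\xi\rangle^{-1}.
\end{equation}
The function $T(\xi):=\langle e_\xi,V\psi_\xi\rangle$ is bounded, and
\begin{equation}\label{optical}
-2\im T(\xi)=\int_{\Sp}\Gamma(\xi,\omega)\,d\omega\leq C\langle\xi\rangle^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=|\xi|^2/2$. Everything except \eqref{optical} follows from \eqref{lap}, since $\rho^{-1}V\in L^2$ and $\|R(\tau)Q\|\leq C\langle\tau\rangle^{-1}$. The resolvent identity gives $e_\xi=\psi_\xi+R_0(\tau)V\psi_\xi$. As $V$ is real, $\im T(\xi)=-\im\langle V\psi_\xi,R_0(\tau)V\psi_\xi\rangle$, and \eqref{trace} applies.
\end{proof}

\begin{lemma}\label{lem:local}
If $f_j\rightharpoonup0$ in $L^2$, then $e^{-itH}Pf_j\to0$ in $L^2_{loc}(\R^{1+n})$.
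\end{lemma}

\begin{proof}
By \eqref{kato} it is enough to treat $\one_{(0,M]}(H)f_j$ for fixed $M$. The operator $\rho\one_{(0,M]}(H)$ is compact, and we conclude by dominated convergence in $t$.
\end{proof}

\section{A criterion for existence}\label{sec:exist}

\begin{proposition}\label{prop:exist}
Assume that $K(V)>K(0)$, and let $(f_j)$ be a normalized maximizing sequence for $J_V$. Then there are times $t_j$ such that a subsequence of $(e^{-it_jH}f_j)$ converges in $L^2$ to a maximizer.
\end{proposition}

\begin{proof}
Since $Qf_j\to0$, we may assume that $f_j=Pf_j$. We set $v_j:=e^{-itH}f_j$.

\medskip\noindent{\bf Step 1:} We claim that if $e^{-it_jH}f_j\rightharpoonup0$ for every sequence $(t_j)$, then $\|\cI(Vv_j)\|_{p,q}\to0$.

By \eqref{kato} and \eqref{inhom}, we may replace $f_j$ by $\one_{(0,M]}(H)f_j$ with $M$ fixed. Let $F_j:=Vv_j$ and $w_j:=\cI F_j$. Their time frequencies lie in $[0,M]$, and $\|\rho^{-1}F_j\|_{2,2}\leq C$. The compactness of $\rho\one_{(0,M]}(H)$ and the hypothesis give
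$$\sup_t\big(\|F_j(t)\|_1+\|F_j(t)\|_2\big)\leq C\sup_t\|\rho v_j(t)\|_2\to0.$$
We split the integral defining $w_j(t)$ at $t'=t-1$ and use $\|U(t)\|_{L^1\to L^\infty}\leq C|t|^{-n/2}$. Then $w_j$ is the sum of a term tending to $0$ in $L^\infty_tL^2_x$ and a term tending to $0$ uniformly. Hence, for every $\varepsilon>0$,
\begin{equation}\label{large}
\|w_j\one_{|w_j|>\varepsilon}\|_{\infty,2}\to0.
\end{equation}

Let $q_0:=2+4/n$. Since $n\geq3$, we can choose $\sigma$ with $2n/(n-1)<\sigma<q_0$. The functions $h_j(x):=\|F_j(\cdot,x)\|_{L^2(\R)}$ are bounded in $L^1\cap L^2$. By Bernstein's inequality, Plancherel's theorem and \eqref{kernel},
$$\|w_j(\cdot,x)\|_{L^\sigma(\R)}\leq C_M\|w_j(\cdot,x)\|_{L^2(\R)}\leq C_M(G*h_j)(x).$$
Convolution with $G\one_{|x|<1}$ maps $L^2$ to $L^\sigma$, and $G\one_{|x|>1}\in L^\sigma$. So $(w_j)$ is bounded in $L^\sigma(\R^{1+n})$. H\"older's inequality now yields
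$$\iint|w_j|^{q_0}\leq C_M\,\varepsilon^{q_0-\sigma}+\|w_j\one_{|w_j|>\varepsilon}\|_{\infty,2}^{4/n}\,\|w_j\|_{2,\frac{2n}{n-2}}^2.$$
With \eqref{inhom} and \eqref{large}, we get $w_j\to0$ in $L^{q_0}(\R^{1+n})$. Interpolation with the two extreme norms in \eqref{inhom} proves the claim.

\medskip\noindent{\bf Step 2:} Under the hypothesis of Step 1, \eqref{duhamel} would give $K(V)\leq K(0)$. So, after time translations and extraction, $f_j\rightharpoonup f\neq0$. By Lemma \ref{lem:local} we may assume that $v_j\to v:=e^{-itH}f$ almost everywhere. We claim that, with $\alpha:=\min\{p,q\}>2$,
\begin{equation}\label{BL}
\limsup\|v_j\|_{p,q}^\alpha\leq\|v\|_{p,q}^\alpha+\limsup\|v_j-v\|_{p,q}^\alpha.
\end{equation}
This is the mixed norm form \cite{FS} of the Brezis--Lieb lemma \cite{BL}, and we recall the reason. By Egorov's theorem, there is a bounded set $A$ on which $v_j\to v$ uniformly, with $\|v\one_{A^c}\|_{p,q}$ as small as we like. So $v_j$ is close to $v\one_A+(v_j-v)\one_{A^c}$, and $\|\cdot\|_{p,q}^\alpha$ is subadditive on functions with disjoint supports.

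It follows from \eqref{BL} that $1\leq\|f\|_2^\alpha+(1-\|f\|_2^2)^{\alpha/2}$. This forces $\|f\|_2=1$, and the convergence is strong.
\end{proof}

\section{The maximizers of the free inequality}\label{sec:free}

For $v\in L^q(\R^n)$ we set
$$\cW(v):=\|v\|_q^{p-q}|v|^{q-2},\qquad\cN(v):=\cW(v)v,$$
both being $0$ if $v=0$. For $t\neq0$, the free solution is given by
\begin{equation}\label{factor}
U(t)f(x)=(it)^{-\frac n2}e^{\frac{i|x|^2}{2t}}\Phi_t(x/t),\qquad\Phi_t:=\big(e^{\frac{i|\cdot|^2}{2t}}f\big)^\wedge.
\end{equation}
By \eqref{adm}, $\|U(t)f\|_q^p=t^{-2}\|\Phi_t\|_q^p$. Taking $1/t$ as a new variable, we see that $J_0$ is invariant under multiplication by $e^{ih|x|^2}$, $h\in\R$. It is also invariant under dilations and under translations of $\hat f$.

The next proof takes difference quotients along an orbit of maximizers. Tang and Xu \cite{TX} use the same device for the rotations of $\mathbb S^2$.

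\begin{proposition}\label{prop:reg}
Every maximizer $f$ of $J_0$ satisfies $|x|^2f\in L^2$.
\end{proposition}

\begin{proof}
We assume that $\|f\|_2=1$, and we set $f_h:=e^{ih|x|^2}f$, $u:=U(t)f$ and $u_h:=U(t)f_h$. Each $f_h$ is a maximizer, so
$$K(0)\langle\phi,f_h\rangle=\int_\R\langle U(t)\phi,\cN(u_h(t))\rangle\,dt\qquad\hbox{for all }\phi\in L^2.$$
The map $\cN:L^q\to L^{q'}$ is $C^1$ over the reals, and the Cauchy--Schwarz inequality gives
$$|\langle a,\cN'(v)b\rangle|^2\leq C\int\cW(v)|a|^2\int\cW(v)|b|^2.$$
Moreover $\|\cW(v)\|_{q/(q-2)}=\|v\|_q^{p-2}$. By dominated convergence along subsequences, $\cW$ is thus continuous from $L^p_tL^q_x$ to $L_t^{p/(p-2)}L_x^{q/(q-2)}$, which is the dual of $L^{p/2}_tL^{q/2}_x$. We subtract the equations for $f_h$ and $f$, and we integrate $\cN'$ along the segment from $u$ to $u_h$. Uniformly for $\|\phi\|_2\leq1$, we obtain
\begin{equation}\label{diffq}
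|\langle\phi,f_h-f\rangle|\leq C\|f_h-f\|_2\left(\iint\cW(u)|U(t)\phi|^2+o(1)\right)^{1/2}\quad\hbox{as }h\to0.
\end{equation}

If $\phi_j\rightharpoonup0$, then $|U(t)\phi_j|^2$ is bounded in $L^{p/2}_tL^{q/2}_x$ and tends to $0$ in $L^1_{loc}$ by Lemma \ref{lem:local}. So $\iint\cW(u)|U(t)\phi_j|^2\to0$. The integral in \eqref{diffq} is therefore uniformly small when $\phi$ is supported in $\{|x|>D\}$ with $D$ large. For such a $D$ and small $h$, we get $\|\one_{|x|>D}(f_h-f)\|_2\leq\frac12\|f_h-f\|_2$. Hence
$$\|f_h-f\|_2\leq2\|\one_{|x|\leq D}(f_h-f)\|_2\leq2D^2|h|.$$
We divide by $|h|$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:z}
Let $f\neq0$ with $\langle x\rangle^2f\in L^2$. Define
$$N(t):=\cN(U(t)f),\qquad z(t):=\int_t^\infty U(t-t')N(t')\,dt',\qquad\hat g:=\cN(\hat f).$$
Then $g\in L^2$ and $\sup_t\|z(t)\|_2<\infty$. As $t\to+\infty$, we have $\Phi_t\to\hat f$ in $L^2\cap L^q$, and
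$$t^2U(-t)N(t)\to g,\qquad tU(-t)z(t)\to g\qquad\hbox{in }L^2.$$
\end{lemma}

\begin{proof}
The bound on $z$ is the dual Strichartz inequality. We have $\Phi_t\to\hat f$ in $H^2(\R^n)$. This space embeds in $L^q\cap L^{2q-2}$, because $2q-2<2(n+2)/(n-2)$. So $\cN(\Phi_t)\to\hat g$ in $L^2$. By \eqref{factor} and \eqref{adm},
$$t^2U(-t)N(t)=e^{-\frac{i|x|^2}{2t}}\,\cN(\Phi_t)^\vee\to g.$$
The last limit follows by integration.
\end{proof}

\section{Test-functions far from the potential}\label{sec:test}

This section contains the proof of Theorem \ref{th:exp}. We fix $f$ as in that theorem, we set $u:=U(t)f$, and we keep the notation of Lemma \ref{lem:z}. A subscript $y$ on $H,P,Q,\rho$ denotes translation by $y$. For $\phi\in L^2$, the source and the scattered wave are
$$F_y[\phi](t):=\one_{t>0}V_ye^{-itH_y}P_y\phi,\qquad S_y[\phi]:=\cI F_y[\phi].$$
For $t>0$, Duhamel's formula reads
\begin{equation}\label{w}
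w_y:=e^{-itH_y}P_yf-u=S_y[f]-U(t)Q_yf.
\end{equation}
We write
\begin{equation}\label{split}
\int_0^\infty\big(\|u+w_y\|_q^p-\|u\|_q^p\big)dt=p\re\int_0^\infty\langle N,w_y\rangle\,dt+\int_0^\infty\cE(u,w_y)\,dt,
\end{equation}
where $\cE(a,b):=\|a+b\|_q^p-\|a\|_q^p-p\re\langle\cN(a),b\rangle$ is nonnegative by convexity. Both terms are bounded uniformly in $y$. We estimate them after two preliminary subsections.

\subsection{Bounds averaged over $y$}
For $t>0$ we have
$$e^{-itH}P\phi=PU(t)\phi-i\int_0^te^{-i(t-t')H}PVU(t')\phi\,dt'.$$
Thus $\rho^{-1}F_0[\phi]$ is obtained from $\one_{t>0}\,\rho U(t)\phi$ by the bounded multiplier
\begin{equation}\label{mult}
\mathcal M(\tau):=\rho^{-1}V\big(P-R(\tau)PV\big)\rho^{-1}.
\end{equation}
Its value at time $t$ involves only earlier times. After translation we get, for all $t_0\in(0,\infty]$,
\begin{equation}\label{causal}
\int_0^{t_0}\|\rho_y^{-1}F_y[\phi]\|_2^2\,dt\leq C\int_0^{t_0}\|\rho_yU(t)\phi\|_2^2\,dt.
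\end{equation}
Now $\int_{\R^n}\|\rho_yh\|_2^2\,dy=C\|h\|_2^2$ and $\|Q_yh\|_2\leq C\|\rho_yh\|_2$. With \eqref{inhom} and \eqref{causal}, this gives
\begin{equation}\label{avS}
\int_{\R^n}\|Q_y\phi\|_2^2\,dy\leq C\|\phi\|_2^2,\qquad\int_{\R^n}\|S_y[\phi](t)\|_2^2\,dy\leq Ct\|\phi\|_2^2.
\end{equation}
In the same way, for any function $\zeta(t,x)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{avF}
\int_{\R^n}\int_0^{t_0}|\langle\zeta,F_y[\phi]\rangle|\,dt\,dy\leq Ct_0^{1/2}\|\phi\|_2\|\zeta\|_{L^2((0,t_0)\times\R^n)}.
\end{equation}

\begin{lemma}\label{lem:log}
If $(1+t)\|\zeta(t)\|_2$ is bounded for $t>0$, then
$$\limsup_{L\to\infty}\frac1{\log L}\int_{|y|<L}\int_0^\infty|\langle\zeta,F_y[\phi]\rangle|\,dt\,dy\leq C\|\phi\|_2\limsup_{t\to\infty}t\|\zeta(t)\|_2.$$
\end{lemma}

\begin{proof}
Since $\|F_y[\phi]\|_{2,2}\leq C\|\phi\|_2$, the times $t>L^{2n}$ contribute $O(L^{-n})$ for each $y$, hence $O(1)$ in all. By \eqref{avF}, the times $t<1$ contribute $O(1)$ too. The remaining times are covered by $O(\log L)$ dyadic intervals $I$. By \eqref{avF} for $\zeta\one_I$, each one contributes at most $C\|\phi\|_2\sup_It\|\zeta(t)\|_2$.
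\end{proof}

\subsection{The scattered wave for smooth data}
Let $\cD$ be the set of $\phi$ with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$. We write $y=r\nu$ with $\nu\in\Sp$, and we use the rescaled variables $(t,x)=(rs,rX)$. On the set $\Omega:=\{(\nu,s,X):s>0,\ X\neq\nu\}$, we define $\ell>0$, $\omega\in\Sp$ and $k>0$ by
$$X=\nu+\ell\omega,\qquad k=\frac{1+\ell}s.$$
So $k$ is the speed of a particle that travels from $0$ to $X$ through $\nu$ in time $s$. For $M>1$, $\Omega_M$ is the compact subset where $s,\ell\in[1/M,M]$.

\begin{lemma}\label{lem:asym}
Let $\phi,\phi'\in\cD$. As $r\to\infty$, uniformly in $\nu$,
\begin{equation}\label{asym1}
r^n\int_0^\infty\langle U(t)\phi',F_y[\phi]\rangle\frac{dt}{1+t}\to\int_0^\infty\big(\overline{\hat\phi'}\,\hat\phi\,T\big)(k\nu)\,k^{n-1}dk.
\end{equation}
Moreover, there is a continuous function $B$ on $\Omega$, independent of $\phi$, with $|B|^2=s^{-1}\ell^{1-n}k^{n-2}\Gamma(k\nu,\omega)$, such that for all $M$
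\begin{equation}\label{asym2}
r^{n-\frac12}S_y[\phi](rs,rX)-e^{\frac{ir(1+\ell)^2}{2s}}\hat\phi(k\nu)B\to0\qquad\hbox{in }L^2(\Omega_M).
\end{equation}
\end{lemma}

\begin{proof}
All error terms below are uniform in $\nu$.

\medskip\noindent{\bf Step 1: Stationary phase.} Let $h\in L^2(0,\infty)$ take values in a Hilbert space. As $\lambda\to\infty$, we have in $L^2(\R,dt)$
\begin{equation}\label{sp}
\frac1{\sqrt{2\pi}}\int_0^\infty e^{-it\tau+i\lambda\sqrt{2\tau}}h(\tau)\,d\tau
=\one_{t>0}\,e^{\frac{i\lambda^2}{2t}-\frac{i\pi}4}\frac{\lambda}{t^{3/2}}\,h\Big(\frac{\lambda^2}{2t^2}\Big)+o(1).
\end{equation}
For $h\in C_c^\infty$ this is the stationary phase formula. The left-hand side and the main term are both isometric in $h$. So \eqref{sp} holds for all $h$, uniformly on compact sets.

\medskip\noindent{\bf Step 2: The incident wave.} In this step and the next, $k=\sqrt{2\tau}$, and the main terms are zero for $\tau\leq0$. Let $c_1:=-i(2\pi)^{-1/2}c$, so that $|c_1(k)|^2=k^{n-3}$. We claim that
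\begin{equation}\label{inc}
r^{\frac{n-1}2}\rho(x)\,\big(\one_{t>0}U(t)\phi\big)^\sim(\tau,y+x)=e^{ikr}c_1(k)\hat\phi(k\nu)\,\rho e_{k\nu}(x)+o(1)
\end{equation}
in $L^2(d\tau\,dx)$. The transform on the left is $-i(2\pi)^{-1/2}R_0(\tau)\phi$. For $\tau$ outside a suitable compact subset of $(0,\infty)$, the functions $\langle\tau\rangle R_0(\tau)\phi$ are bounded in the Schwartz space. Together with \eqref{far} and $|y+x|=r+\nu\cdot x+o(1)$, this proves \eqref{inc} on each set $\{|x|\leq D\}$. It also shows that $\int|R_0(\tau)\phi(x)|^2d\tau\leq C\langle x\rangle^{1-n}$. Separating the region $|y+x|<r/2$, we find
$$r^{n-1}\int_{|x|>D}\rho(x)^2\langle y+x\rangle^{1-n}dx\leq C\int_{|x|>D}\rho^2+Cr^{n-\beta}.$$
Since $\beta>n$, the claim follows.

\medskip\noindent{\bf Step 3: The source.} Let $\tau=|\xi|^2/2$. If $H\varphi=E\varphi$, then $\langle\varphi,Ve_\xi\rangle=(E-\tau)\langle\varphi,e_\xi\rangle$. Hence $Q\psi_\xi=0$, and the multiplier \eqref{mult} satisfies $\mathcal M(\tau)\rho e_\xi=\rho^{-1}V\psi_\xi$. Applying it to \eqref{inc}, we get in $L^2(d\tau\,dx)$
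\begin{equation}\label{source}
r^{\frac{n-1}2}\rho(x)^{-1}\widetilde{F_y[\phi]}(\tau,y+x)=e^{ikr}c_1(k)\hat\phi(k\nu)\,\rho^{-1}V\psi_{k\nu}(x)+o(1).
\end{equation}

\medskip\noindent{\bf Step 4: Proof of \eqref{asym1}.} Choose $\delta>0$ such that $\hat\phi$ and $\hat\phi'$ are supported in $\{|\xi|<1/(4\delta)\}$. For $0<t<\delta r$, both free solutions are $O(r^{-\infty})$ in $L^2(|x|>r/2)$ by non-stationary phase. So
$$\|\rho_yU(t)\phi\|_2+\|\rho_yU(t)\phi'\|_2\leq Cr^{-\beta/2}.$$
By \eqref{causal} and a dyadic decomposition, these times contribute $O(r^{n-\beta}\log r)=o(1)$ to \eqref{asym1}.

For $t>\delta r$, the weight $r/(1+t)$ is bounded and equals $r/t+o(1)$. We apply \eqref{sp} with $\lambda=r$ to \eqref{source}, and to \eqref{inc} for $\phi'$. With $k=r/t$, the left-hand side of \eqref{asym1} becomes
$$\int_0^\infty k\cdot k^{n-3}\big(\overline{\hat\phi'}\,\hat\phi\,T\big)(k\nu)\,\frac{r^2dt}{t^3}+o(1).$$
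Since $r^2t^{-3}|dt|=k\,|dk|$, this proves \eqref{asym1}.

\medskip\noindent{\bf Step 5: Proof of \eqref{asym2}.} For any function $w(t,x)$,
\begin{equation}\label{scale}
\int_0^M\!\int_{\R^n}\big|r^{n-\frac12}w(rs,rX)\big|^2dX\,ds=r^{n-2}\int_0^{Mr}\|w(t)\|_2^2\,dt.
\end{equation}
By \eqref{inhom}, an error of size $\eta$ in \eqref{source} therefore produces an error $O(\sqrt M\eta)$ in \eqref{asym2}. So we may drop the term $o(1)$ in \eqref{source}. We may also replace $V\psi_{k\nu}$ by $h_{k\nu}:=\one_{|x|<D}V\psi_{k\nu}$, and let $D\to\infty$ at the end. Indeed, $\rho^{-1}h_\xi\to\rho^{-1}V\psi_\xi$ in $L^2$ locally uniformly in $\xi\neq0$, and then $\hat h_\xi\to\widehat{V\psi_\xi}$ uniformly.

After these changes, \eqref{far} shows that the time transform of the scattered wave at the point $rX=y+r\ell\omega$ is
$$-r^{1-n}\ell^{-\frac{n-1}2}e^{ikr(1+\ell)}c(k)c_1(k)\hat\phi(k\nu)\big(\hat h_{k\nu}(k\omega)+o(1)\big),\qquad k=\sqrt{2\tau},$$
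uniformly for $\ell\in[1/M,M]$. We apply \eqref{sp} with $\lambda=r(1+\ell)$. This gives \eqref{asym2} with $k=(1+\ell)/s$ and
$$B=-e^{-i\pi/4}s^{-1/2}\ell^{-\frac{n-1}2}k\,c(k)c_1(k)\widehat{V\psi_{k\nu}}(k\omega),$$
which has the required modulus.
\end{proof}

\noindent We set $B_\phi:=\hat\phi(k\nu)B$ for any $\phi\in L^2$. In the variables $\xi=k\nu$ and $\theta=\ell/(1+\ell)$, we have $X/s=\xi_\theta$ and $s^{-3}ds\,d\ell=k\,dk\,d\theta$. So, for every measurable $h\geq0$,
\begin{equation}\label{change}
\int_\Omega\frac{h(X/s)}{s^2}|B_\phi|^2\,d\nu\,ds\,dX=\int_{\R^n}\!\int_{\Sp}\!\int_0^1\Gamma(\xi,\omega)|\hat\phi(\xi)|^2h(\xi_\theta)\,d\theta\,d\omega\,d\xi.
\end{equation}
Taking $h=1$ and using \eqref{optical}, we get $\|B_\phi\|_{L^2(\Omega_M)}\leq CM\|\phi\|_2$.

\subsection{Estimate of the linear term}
We claim that
\begin{multline}\label{linear}
\lim_{L\to\infty}\frac1{\log L}\int_{|y|<L}\re\int_0^\infty\langle N,w_y\rangle\,dt\,dy\\
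=-\frac12\|\hat f\|_q^{p-q}\int_{\R^n}\!\int_{\Sp}\Gamma(\xi,\omega)|\hat f(\xi)|^q\,d\omega\,d\xi.
\end{multline}
Indeed, \eqref{w} and duality in \eqref{inhom} give
$$\re\int_0^\infty\langle N,w_y\rangle\,dt=\im\int_0^\infty\langle z,F_y[f]\rangle\,dt-\re\langle Q_yz(0),Q_yf\rangle.$$
The last term is integrable in $y$ by \eqref{avS}, so it does not contribute. In the first one, we replace $f$ by $\phi\in\cD$ and $z$ by $(1+t)^{-1}U(t)\phi'$ with $\phi'\in\cD$. By Lemmas \ref{lem:z} and \ref{lem:log}, the error in the limit is at most $C(\|f-\phi\|_2\|g\|_2+\|\phi\|_2\|g-\phi'\|_2)$. By \eqref{asym1}, the new limit is $\im\int\overline{\hat\phi'}\,\hat\phi\,T\,d\xi$. As $T$ is bounded, we can let $\phi\to f$ and $\phi'\to g$ in $L^2$. Since $\overline{\hat g}\hat f=\|\hat f\|_q^{p-q}|\hat f|^q$, \eqref{linear} follows from \eqref{optical}.

\subsection{Estimate of the remainder}
We claim that
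\begin{multline}\label{quadratic}
\liminf_{L\to\infty}\frac1{\log L}\int_{|y|<L}\int_0^\infty\cE(u,w_y)\,dt\,dy\\
\geq\frac{pq}4\|\hat f\|_q^{p-q}\int_{\R^n}\!\int_{\Sp}\!\int_0^1\Gamma(\xi,\omega)|\hat f(\xi)|^2|\hat f(\xi_\theta)|^{q-2}\,d\theta\,d\omega\,d\xi.
\end{multline}
We fix $M>1$, $\phi\in\cD$, and a continuous function $\chi:[0,\infty)\to[0,1]$ with compact support in $(0,\infty)$. Constants $C_*$ may depend on $f$, $M$ and $\chi$, but not on $\phi$. The terms $o(1)$ and $O(\cdot)$ may depend on $\phi$ too.

\medskip\noindent{\bf Step 1: Rescaling.} Let $\varepsilon:=r^{-(n-1)/2}$, and define
$$a_r:=r^{\frac n2}e^{-\frac{ir|X|^2}{2s}}u(rs,rX),\qquad b_r:=r^{\frac n2}e^{-\frac{ir|X|^2}{2s}}w_{r\nu}(rs,rX).$$
By \eqref{adm} and $\cE\geq0$, we have
\begin{equation}\label{rescaled}
\int_{|y|<L}\int_0^\infty\cE(u,w_y)\,dt\,dy\geq\int_1^L\frac{dr}r\int_{\Sp}\int_{1/M}^M\varepsilon^{-2}\cE(a_r,b_r)\,ds\,d\nu.
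\end{equation}
By \eqref{factor} and Lemma \ref{lem:z}, $a_r\to a:=(is)^{-n/2}\hat f(X/s)$ in $L^2\cap L^q$, uniformly for $s\in[1/M,M]$. We define $h_r$ on $\Omega_M$ by
$$b_r=\varepsilon\big(e^{ir\Psi}B_\phi+h_r\big),\qquad\Psi:=\frac{(1+\ell)^2-|X|^2}{2s}.$$
By \eqref{asym2}, up to $o(1)$ in $L^2(\Omega_M)$, $h_r$ is the rescaling \eqref{scale} of $S_y[f-\phi]-U(t)Q_yf$. So \eqref{avS} gives, as $r_0\to\infty$,
\begin{equation}\label{h}
\begin{split}
\int_{r_0}^{2r_0}\|h_r\|_{L^2(\Omega_M)}^2\frac{dr}r&\leq\frac C{r_0^2}\int_0^{2Mr_0}\big(t\|f-\phi\|_2^2+1\big)dt+o(1)\\
&\leq C_*\|f-\phi\|_2^2+o(1).
\end{split}
\end{equation}

\medskip\noindent{\bf Step 2: A pointwise inequality.} For complex numbers $\alpha$ and $\zeta$, let
$$E(\alpha,\zeta):=|\alpha+\zeta|^q-|\alpha|^q-q|\alpha|^{q-2}\re(\bar\alpha\zeta).$$
This function is nonnegative and convex in $\zeta$. If $\chi(|\alpha|)\neq0$ and $\zeta$ is small, then
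$$E(\alpha,\zeta)=\frac{q^2}4|\alpha|^{q-2}|\zeta|^2+\frac{q(q-2)}4|\alpha|^{q-4}\re(\bar\alpha^2\zeta^2)+O(|\zeta|^3),$$
and convexity gives $E(\alpha,\zeta+\zeta')\geq E(\alpha,\zeta)-C_*|\zeta||\zeta'|$ for \emph{all} $\zeta'$. We take $\zeta=\varepsilon e^{ir\Psi}B_\phi$, which is uniformly small on $\Omega_M$, and $\zeta'=\varepsilon h_r$. For large $r$ we obtain
\begin{equation}\label{Y}
\varepsilon^{-2}\int_{\R^n}E(a_r,b_r)\,dX\geq Y_r:=\int\big(Z_r-C_*|B_\phi||h_r|\big)dX-O(\varepsilon).
\end{equation}
The last integral is taken over $\{1/M\leq\ell\leq M\}$, and
$$Z_r:=\chi(|a_r|)\left(\frac{q^2}4|a_r|^{q-2}|B_\phi|^2+\frac{q(q-2)}4|a_r|^{q-4}\re\big(e^{2ir\Psi}\bar a_r^2B_\phi^2\big)\right).$$
The functions $Y_r(\nu,s)$ are uniformly bounded from above.

\medskip\noindent{\bf Step 3: From $E$ to $\cE$.} Let
$$\kappa:=\frac{\re\langle\cN(a_r),b_r\rangle}{\|a_r\|_q^p}=\frac{\re\langle N(t),w_y(t)\rangle}{\|u(t)\|_q^p},\qquad\Lambda:=\frac{\int E(a_r,b_r)\,dX}{\|a_r\|_q^q}\geq0.$$
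Then $\cE(a_r,b_r)=\|a_r\|_q^p\big((1+q\kappa+\Lambda)^{p/q}-1-p\kappa\big)$. Assume that $|\kappa|\leq\varepsilon^{3/2}$. We decrease $\Lambda$ to $\min\{\Lambda,\varepsilon^{3/2}\}$, which for large $r$ is still at least $\varepsilon^2\|a_r\|_q^{-q}Y_r$ by \eqref{Y}. Taylor's formula then gives
\begin{equation}\label{EE}
\varepsilon^{-2}\cE(a_r,b_r)\geq\frac pq\|a_r\|_q^{p-q}Y_r-O(\varepsilon).
\end{equation}
Where $|\kappa|>\varepsilon^{3/2}$, \eqref{EE} holds with an error $O(1)$, because $\cE\geq0$ and $Y_r$ is bounded from above.

This exceptional set is negligible. Indeed, we use \eqref{w}, \eqref{avS}, and \eqref{avF} with $\zeta(t')=U(t'-t)N(t)$. By Lemma \ref{lem:z}, we get for large $t$
$$\int_{\R^n}|\kappa|\,dy\leq C(1+t)\frac{\|N(t)\|_2}{\|u(t)\|_q^p}\leq C_*t.$$
Consider the region $r_0<r<2r_0$, $1/M<s<M$. There, the measure $r^{-1}dr\,d\nu\,ds$ equals $r^{-n-1}dy\,dt$. By Chebyshev's inequality, the exceptional set has measure $O(r_0^{1-n}r_0^{3(n-1)/4})=o(1)$ for it.

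\medskip\noindent{\bf Step 4: Passing to the limit.} In $\|a_r\|_q^{p-q}Z_r$, the first term and the coefficient of $e^{2ir\Psi}$ are bounded and converge in measure, hence in $L^1(\Omega_M)$. The phase $\Psi$ is linear in $1/s$. Its slope vanishes only if $1+|X-\nu|=|X|$, which is a null set. By the Riemann--Lebesgue lemma, the integral of the oscillating term tends to $0$. Also $\cW(a)=s^{-2}\|\hat f\|_q^{p-q}|\hat f(X/s)|^{q-2}$.

We insert \eqref{EE} in \eqref{rescaled}, and we bound the term with $h_r$ by \eqref{h} and the Cauchy--Schwarz inequality. The left-hand side of \eqref{quadratic} is then at least
$$\frac{pq}4\|\hat f\|_q^{p-q}\int_{\Omega_M}\chi(|a|)\frac{|\hat f(X/s)|^{q-2}}{s^2}|B_\phi|^2-C_*\|\phi\|_2\|f-\phi\|_2.$$
The weight in front of $|B_\phi|^2$ is bounded, so we can let $\phi\to f$ in $L^2$. Then we let $\chi$ increase to $\one_{(0,\infty)}$ and $M\to\infty$. With \eqref{change}, this proves \eqref{quadratic}.

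\subsection{Proof of Theorem \ref{th:exp}}
By \eqref{split}, \eqref{linear} and \eqref{quadratic}, the positive times contribute at least $\frac p2\|\hat f\|_q^{p-q}m(f)$. Since $V$ is real, the complex conjugate of $e^{itH_y}P_yf$ is $e^{-itH_y}P_y\bar f$. So the negative times for $f$ are the positive times for $\bar f$, and they contribute at least $\frac p2\|\hat f\|_q^{p-q}m(\bar f)$. \qed

\section{Maximizers with positive mass}\label{sec:mass}

\subsection{The cross-section at high energy}
We use the Born approximation in the following form. The function $\hat V$ is continuous, and we set
$$\gamma(\nu):=2\pi\int_{\nu^\perp}|\hat V|^2,\qquad\nu\in\Sp.$$
If $V\neq0$, then $\gamma>0$ on a nonempty open set.

\begin{lemma}\label{lem:born}
For all $\nu\in\Sp$ and $\delta>0$,
$$\liminf_{k\to\infty}k\int_{\Sp}\Gamma(k\nu,\omega)\,d\omega\geq\gamma(\nu),\qquad
\lim_{k\to\infty}k\int_{|\omega-\nu|>\delta}\Gamma(k\nu,\omega)\,d\omega=0.$$
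\end{lemma}

\begin{proof}
By \eqref{trace} and \eqref{born}, the functions $\widehat{V\psi_{k\nu}}(k\omega)$ and $\hat V(k\omega-k\nu)$ differ by $O(1/k)$ in $L^2(k^{n-1}d\omega)$. The spheres $k\Sp-k\nu$ converge smoothly to $\nu^\perp$ on bounded sets, which gives the first assertion. By \eqref{trace} again, replacing $V$ by $V'\in C_c^\infty$ changes $\hat V(k\omega-k\nu)$ by at most $C\|\rho^{-1}(V-V')\|_2$ in the same norm. This can be made arbitrarily small, and the second assertion follows from the rapid decay of $\widehat{V'}$.
\end{proof}

\subsection{The sign of the mass}
For $\mu>0$ and $\eta\in\R^n$, we define $f_{\mu,\eta}$ by $\hat f_{\mu,\eta}(\xi):=\mu^{-n/2}\hat f(\xi/\mu-\eta)$.

\begin{proposition}\label{prop:mass}
Assume that $V\neq0$, and let $f\in L^2\setminus\{0\}$ with $\hat f\in L^q$. Then, for all large $\mu$,
$$\int_{\R^n}m(f_{\mu,\eta})\,e^{-|\eta|^2}d\eta>0.$$
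\end{proposition}

\begin{proof}
We set
$$A(\xi,\xi'):=\int_{\R^n}|\hat f(\xi-\eta)|^2|\hat f(\xi'-\eta)|^{q-2}e^{-|\eta|^2}d\eta\geq0.$$
By H\"older's inequality and the continuity of translations, $A$ is continuous. The function $A(\xi,\xi)$ is positive, bounded and integrable, so $A(\xi,\xi)/|\xi|$ is integrable. By Fubini's theorem and scaling, the integral in the statement equals $\mu^{n-1-nq/2}\int_{\R^n}I_\mu(\xi)\,d\xi$, where
$$I_\mu(\xi):=\mu\int_{\Sp}\Gamma(\mu\xi,\omega)\left[\frac q2\int_0^1A(\xi,\xi_\theta)\,d\theta-A(\xi,\xi)\right]d\omega.$$
By \eqref{optical}, $I_\mu(\xi)\geq-CA(\xi,\xi)/|\xi|$. For fixed $\xi\neq0$, the bracket is continuous in $\omega$, and it equals $(\frac q2-1)A(\xi,\xi)>0$ at $\omega=\xi/|\xi|$. Lemma \ref{lem:born} and Fatou's lemma therefore give
$$\liminf_{\mu\to\infty}\int_{\R^n}I_\mu(\xi)\,d\xi\geq\Big(\frac q2-1\Big)\int_{\R^n}A(\xi,\xi)\,\gamma\Big(\frac\xi{|\xi|}\Big)\frac{d\xi}{|\xi|}>0.$$
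This proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:strict}}\mbox{}

\medskip\noindent{\bf Proof of Theorem \ref{th:strict}.} By Shao's theorem \cite{Shao}, $J_0$ has a maximizer $f$ with $\|f\|_2=1$. All the functions $f_{\mu,\eta}$ are normalized maximizers. By Proposition \ref{prop:reg}, they satisfy the hypothesis of Theorem \ref{th:exp}, and $\hat f\in H^2\subset L^q$. The conjugate of $f_{\mu,\eta}$ is $(\bar f)_{\mu,-\eta}$. Applying Proposition \ref{prop:mass} to $f$ and to $\bar f$, we find $\mu$ and $\eta$ such that $f_*:=f_{\mu,\eta}$ satisfies $m(f_*)+m(\bar f_*)>0$. Theorem \ref{th:exp} then provides a point $y$ with $J_{V_y}(f_*)>J_0(f_*)$. Hence
$$K(V)=K(V_y)\geq J_{V_y}(f_*)>K(0),$$
as claimed. \qed

\medskip\noindent{\bf Proof of Theorem \ref{th:main}.} The case $V=0$ is in \cite{Shao}. For $V\neq0$, Theorem \ref{th:strict} shows that Proposition \ref{prop:exist} applies. \qed

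\end{document}
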